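\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics of ancient Ricci flows by the maximum principle]{Asymptotics of compact ancient Ricci flows in dimension three by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angenent, Brendle, Daskalopoulos, and \v Se\v sum determined the behavior as $t \to -\infty$ of every rotationally symmetric ancient $\kappa$-solution on $S^3$ which is not round. We give a short proof of their theorem. The expansions in the cylindrical, intermediate, and tip regions all follow from one two-sided gradient estimate, which we obtain by applying the maximum principle to an explicit function.
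\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Ricci flow is \textit{ancient} if its interval of existence is unbounded below. Perelman \cite{Perelman1} showed that finite-time singularities on closed three-manifolds are modeled on \textit{ancient $\kappa$-solutions}, that is, on complete, non-flat, $\kappa$-noncollapsed ancient flows with bounded nonnegative curvature. One therefore wants to know all of them.

In dimension $2$, the only simply connected $\kappa$-solution is the round sphere \cite{Perelman1}. Daskalopoulos, Hamilton, and \v Se\v sum \cite{DHS} classified the compact ancient flows in that dimension without assuming noncollapsing. For mean curvature flow, Angenent, Daskalopoulos, and \v Se\v sum classified the compact, noncollapsed, uniformly two-convex ancient solutions. They first found the asymptotics as $t \to -\infty$ \cite{ADS1}, and then deduced uniqueness \cite{ADS2}.

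In dimension $3$, Brendle \cite{Brendle} proved that the Bryant soliton is the only noncompact ancient $\kappa$-solution with positive curvature. On $S^3$, Perelman \cite{Perelman2} constructed an example which is not round, and Brendle, Daskalopoulos, and \v Se\v sum \cite{BDS} showed that there is no other. Their proof rests on the following theorem, which is the subject of this paper.

\begin{theorem}[Angenent--Brendle--Daskalopoulos--\v Se\v sum \cite{ABDS}]
\label{main}
Suppose that $(S^3,g(t))$ is a rotationally symmetric ancient $\kappa$-solution other than a family of shrinking round spheres. For a suitable point $q \in S^3$, the radius $F(z,t)$ of the sphere of symmetry at signed distance $z$ from $q$ behaves as follows as $t \to -\infty$.
\begin{itemize}
\item[(i)] For every $L>0$, uniformly in $|z| \leq L\sqrt{-t}$,
\[F(z,t)^2 = -2t - \frac{z^2+2t}{2\log(-t)} + o \Big ( \frac{-t}{\log(-t)} \Big ).\]
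\item[(ii)] For every $\theta \in (0,1)$, uniformly in $|z| \leq 2\sqrt{1-\theta^2} \sqrt{(-t) \log(-t)}$,
\[F(z,t)^2 = -2t - \frac{z^2}{2\log(-t)} + o(-t).\]
\item[(iii)] Each tip lies at distance $(2+o(1)) \sqrt{(-t) \log(-t)}$ from $q$ and has scalar curvature $(1+o(1)) \, \frac{\log(-t)}{-t}$. The flow, rescaled around either tip, converges to the Bryant soliton.
\end{itemize}
\end{theorem}

The proof in \cite{ABDS} begins by choosing $q$ with the neck stability argument of Kleiner and Lott \cite{KL}. It then localizes the equation, using barriers which were built in \cite{Brendle} from singular steady solitons, and expands the solution in Hermite polynomials. A lemma of Merle--Zaag type \cite{MZ} leaves two cases. One is excluded by an iteration based on heat kernel estimates, and the other gives (i). Part (ii) requires the barriers again, and (iii) uses Hamilton's Harnack inequality. The reflection symmetric case was treated in \cite{ADS3}, and higher-dimensional versions appear in \cite{BDNS} and \cite{DDSZ}. Recently, Bamler and Lai \cite{BL} obtained expansions near the cylinder without any assumption of symmetry, by reducing the flow to differential inequalities for finitely many modes.

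Every proof of Theorem \ref{main} that we know of relies on a spectral decomposition at the cylinder. We show that it can be replaced by a direct proof of the following pointwise estimate, in which $\rho(t)$ is the maximum of $F$ at time $t$.

\begin{theorem}
\label{gradient.estimate}
Let $(S^3,g(t))$ be as in Theorem \ref{main}. For every $\delta>0$ there is a constant $N$ such that
\[\bigg | \frac{\rho^2-F^2}{F^2 F_z^2} - 2\log(-t) \bigg | \leq \delta \log(-t) + N \, \Big ( \frac{\rho^2}{F^2}-1 \Big )\]
at all points other than the tips, provided that $-t$ is sufficiently large.
\end{theorem}

Let us describe the idea. The quotient $W = (\rho^2-F^2)/(F^2F_z^2)$ extends smoothly across the sphere of maximal radius, and it is constant in space exactly when $F^2$ is a quadratic polynomial in $z$. In a time variable $\tau \sim -\log(-t)$, its evolution equation contains a term close to $-2$, which produces the logarithm. Since $W$ is defined using the actual maximal radius $\rho$, the equation also contains a nonlocal term, and this term pulls $W$ towards its value on the largest sphere. As a result, the maximum principle forces a suitably weighted maximum and minimum of $W$ to be close to each other. Once Theorem \ref{gradient.estimate} is known, we obtain the profile by integrating in $z$, and the curvature at the tips by evaluating the estimate on the Bryant soliton. None of the tools listed after Theorem \ref{main} appears in the argument.

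The background results that we use are stated in Theorem \ref{background} and Appendix \ref{bryant}. They include Brendle's classification of noncompact rotationally symmetric solutions. As in \cite{ABDS}, it serves only to identify the blow-up limits, and it says nothing about their scale or position. No result of \cite{ABDS} is assumed.

Several ideas have precedents. The leading term of Brendle's barriers \cite{Brendle} corresponds to a level set of $W$, with $\sqrt{-2t}$ in place of $\rho$. Comparing the gradient of a solution with a function of the solution is a classical device (see e.g. \cite{Modica}). The closest argument we know is due to Choi, Haslhofer, and Hershkovits \cite{CHH}. They prove a sharp gradient estimate for ancient ovals in mean curvature flow by applying the maximum principle to two perturbations of a gradient quotient, and by contradicting a crude bound backward in time. Their argument takes the asymptotics of \cite{ADS1} as input, whereas here the asymptotics are the conclusion.

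The paper is organized as follows. Section \ref{basic} describes the blow-up limits. In Section \ref{evolution}, we compute the evolution of $W$, and in Section \ref{estimate} we prove Theorem \ref{gradient.estimate}. Parts (i) and (ii) of Theorem \ref{main} are deduced in Section \ref{profile}, and part (iii) in Section \ref{tip}. Appendix \ref{bryant} contains what we need about the Bryant soliton.

\section{Basic properties of the solution}
\label{basic}

From now on, $(S^3,g(t))$, $t \leq 0$, satisfies the hypotheses of Theorem \ref{main}. The symbol $o(1)$ refers to the limit $t \to -\infty$, and constants $C$ are independent of $t$. We quote the following results.

\begin{theorem}
\label{background}
In dimension $3$, the following statements hold.
\begin{itemize}
\item[(a)] For fixed $\kappa$, every sequence of pointed ancient $\kappa$-solutions with scalar curvature $R=1$ at the base point has a subsequence which converges smoothly to an ancient $\kappa$-solution \textup{(\cite{Perelman1}, Section 11; \cite{MT}, Chapter 9)}.
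\item[(b)] An ancient $\kappa$-solution either has positive sectional curvature, or is the shrinking cylinder $S^2 \times \mathbb{R}$, or is a quotient of the cylinder which contains an embedded $\mathbb{RP}^2$ \textup{(\cite{Hamilton2}; \cite{MT}, Chapter 9)}.
\item[(c)] On a compact manifold with $R>0$, the inequality $\mathrm{Ric} \geq cRg$ with $c>0$ is preserved by the flow \textup{(\cite{Hamilton1}, Section 9)}. A compact ancient solution which satisfies it at all times has constant curvature \textup{(\cite{BHS}, Theorem 1)}.
\item[(d)] A noncompact, rotationally symmetric ancient $\kappa$-solution with positive sectional curvature is the Bryant soliton, up to scaling \textup{(\cite{Brendle}, Theorem 1.1)}.
\end{itemize}
\end{theorem}

Write $g(t) = dz^2 + F^2 g_{S^2}$. We regard $F$ as a function on space-time. The subscript $z$ denotes the derivative with respect to radial arclength, and \textit{time derivatives are always taken at a fixed point of $S^3$}. Thus no reference point is needed for now. By (b), the sectional curvatures $K_{\mathrm{rad}} = -F_{zz}/F$ and $K_{\mathrm{orb}} = (1-F_z^2)/F^2$ are positive. Hence $F$ attains its maximum $\rho(t)$ on a single sphere, which depends smoothly on $t$. We call it the \textit{equator}, and denote by $\zeta$ the signed distance from it. We put
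\[Q := -FF_{zz} = F^2 K_{\mathrm{rad}}, \qquad \alpha(t) := Q \big |_{\zeta=0} > 0.\]
The Ricci flow equation and the commutator $[\partial_t,\partial_z] = -2F^{-1} F_{zz} \, \partial_z$ give (cf. \cite{AK})
\begin{equation}
\label{flow}
(\partial_t-\partial_z^2) F = -\frac{1-F_z^2}{F}, \qquad (\partial_t-\partial_z^2) F_z = \frac{1-F_z^2}{F^2} \, F_z.
\end{equation}
On the equator, the first equation becomes
\begin{equation}
\label{rho}
-\frac{1}{2} \, \frac{d}{dt} \rho^2 = 1+\alpha.
\end{equation}

The next two statements correspond to Section 2 of \cite{ABDS}.

\begin{proposition}
\label{limits}
Let $t_k \to -\infty$ and $x_k \in S^3$, and rescale the flow around $(x_k,t_k)$ so that $R=1$ at this point. Along a subsequence, the rescaled flows and their radius functions converge to a shrinking cylinder or to a Bryant soliton, with its radius function.
\end{proposition}

\textbf{Proof.}
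By (a), a subsequence converges to an ancient $\kappa$-solution. Since $\mathbb{RP}^2$ does not embed in $S^3$, (b) shows that the limit is a cylinder or has positive curvature. If it were compact, we would have $\mathrm{Ric} \geq cRg$ at the times $t_k$, with $c>0$ independent of $k$. Our solution would then be round by (c). So the limit is noncompact.

The quantity $F^2 R$ is bounded at the points $(x_k,t_k)$. Otherwise $K_{\mathrm{orb}}/R \to 0$ along a subsequence, and the curvature operator of the limit has exactly one zero eigenvalue at the base point, which is impossible in both cases. Thus the rescaled orbits through $x_k$ have bounded diameter, and the $SO(3)$-actions converge along a subsequence. The limit is therefore rotationally symmetric, and the radius functions converge, smoothly away from the tips. Now apply (d). \\

\begin{corollary}
\label{which.limit}
If $F(x_k,t_k)/\rho(t_k)$ is bounded away from $0$, the limit is a cylinder. If each $x_k$ is a tip, the limit is the Bryant soliton. Moreover, $\alpha = o(1)$ and $\rho^2 = (1+o(1)) \, (-2t)$.
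\end{corollary}

\textbf{Proof.}
The radius function is unbounded on the Bryant soliton and has no zero on the cylinder. This gives the first two statements. Applying the first one on the equator, we obtain $\alpha \to 0$. The last statement follows from (\ref{rho}). \\

\begin{lemma}
\label{crude}
If $-t$ is sufficiently large, then $\alpha^2 \leq Q^2 + C \, |F_z|$ on $S^3$.
\end{lemma}

\textbf{Proof.}
By Proposition \ref{limits}, $F^2 R \leq C$ and $|\partial_z K_{\mathrm{rad}}| \leq CR^{3/2}$ for $-t$ large. As $|F_z| \leq 1$, it follows that $F \, |Q_z| \leq C$. Hence $|(Q^2)_z| \leq CQ/F = -CF_{zz}$. Integrate this inequality, starting from the equator. \\

\section{The evolution of the gradient quotient}
\label{evolution}

This section contains the one computation on which the proof is based.

\begin{definition}
Away from the tips, we put
\[\psi := \frac{\rho^2}{F^2}-1, \qquad W := \frac{\psi}{F_z^2}.\]
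We also fix a time variable $\tau$ with $\frac{d\tau}{dt} = 2\rho^{-2}$.
\end{definition}

By Corollary \ref{which.limit}, $-\tau = (1+o(1)) \log(-t)$. At each fixed time,
\begin{equation}
\label{taylor}
F_z = -\alpha \rho^{-1} \zeta + O(\zeta^2), \qquad \psi = \alpha \rho^{-2} \zeta^2 + O(\zeta^3).
\end{equation}
Thus $\psi$ and $F_z^2$ both vanish to exactly second order on the equator. Consequently, $W$ extends to a smooth positive function on the complement of the tips, and $W = 1/\alpha$ on the equator.

\begin{proposition}
\label{identity}
Given a constant $\lambda \in \mathbb{R}$, let
\[V := W+\lambda\psi, \qquad \mu := 1+\lambda \, \frac{1+\psi}{W}.\]
At a point where $V_z=0$, we have
\begin{equation}
\label{critical}
QW = 1+\mu\psi.
\end{equation}
If this point does not lie on the equator, then
\begin{equation}
\label{off.equator}
V_\tau = \frac{\rho^2}{2} \, V_{zz} + (1+\psi) \, \Big [ -2\mu + (\lambda+1-3\mu^2) \, \psi + \frac{1-\alpha V}{\psi} \Big ].
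\end{equation}
If it lies on the equator, then $\alpha V = 1$ and
\begin{equation}
\label{on.equator}
V_\tau = \rho^2 \, V_{zz} - 2\mu.
\end{equation}
\end{proposition}

\textbf{Proof.}
Consider the operator $\mathcal{L} := \frac{1}{2} F^2 (\partial_t-\partial_z^2) - 2FF_z \, \partial_z$. Away from the equator, let $v := F_z^{-2}$, so that $W = \psi v$. We have
\[F\psi_z = -2(1+\psi) F_z, \qquad Fv_z = 2QF_z^{-3}.\]
Using (\ref{flow}) and (\ref{rho}), we find
\begin{align*}
\tfrac{1}{2} F^2 (\psi_t-\psi_{zz}) &= (1+\psi)(1-4F_z^2) - (1+\alpha), \\
\tfrac{1}{2} F^2 (v_t-v_{zz}) &= 1-v-3Q^2v^2.
\end{align*}
Therefore $\mathcal{L}\psi = \psi-\alpha$ and $\mathcal{L}v = 1-v-3Q^2v^2-4Qv$. The product rule gives
\begin{align*}
\mathcal{L}V &= \psi \, \mathcal{L}v + (v+\lambda) \, \mathcal{L}\psi - F^2 \psi_z v_z \\
&= (\lambda+1) \, \psi + \frac{4QW-3(QW)^2-\alpha V}{\psi}.
\end{align*}
Define $Y$ by $QW = 1+Y\psi$. Then the last identity reads
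\begin{equation}
\label{LV}
\mathcal{L}V = -2Y + (\lambda+1-3Y^2) \, \psi + \frac{1-\alpha V}{\psi}.
\end{equation}
On the other hand,
\begin{equation}
\label{Y}
\tfrac{1}{2} FF_zV_z = QW - (1+\psi)(1+\lambda F_z^2) = (Y-\mu) \, \psi.
\end{equation}
So $Y=\mu$ at a critical point off the equator. Since $\partial_\tau = \frac{1}{2} (1+\psi) F^2 \partial_t$, this proves (\ref{critical}) and (\ref{off.equator}) at such a point.

Now suppose that $V_z=0$ on the equator at some time. There, (\ref{critical}) holds because $QW=1$. We let $\zeta \to 0$ at this fixed time. By (\ref{taylor}) and (\ref{Y}),
\[Y \to \mu - \frac{\rho^2}{2} \, V_{zz}, \qquad \frac{1-\alpha V}{\psi} \to -\frac{\rho^2}{2} \, V_{zz}.\]
Hence (\ref{LV}) becomes $V_\tau - \frac{\rho^2}{2} V_{zz} = -2\mu + \frac{\rho^2}{2} V_{zz}$, which is (\ref{on.equator}). \\

\section{Proof of the gradient estimate}
\label{estimate}

Throughout this section, we fix $\varepsilon \in (0,\frac{1}{8})$ and a number $N > \max \{400/\varepsilon,N_0\}$, where $N_0$ is the constant in Lemma \ref{bryant.lemma}. All statements are made for $-\tau$ sufficiently large, depending on $\varepsilon$ and $N$. We define
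\[m(\tau) := \min \, (W+N\psi), \qquad M(\tau) := \max \frac{W}{1+\varepsilon\psi},\]
where the extrema are taken over space. Evaluating on the equator gives
\[m \leq \frac{1}{\alpha} \leq M.\]
As we approach a tip, $\psi \to \infty$ and $W/\psi \to 1$. So the first function tends to $\infty$, and the second tends to $1/\varepsilon < 1/\alpha$. Hence both extrema are attained away from the tips, locally uniformly in time. It follows that $m$ and $M$ are locally Lipschitz, and that their derivatives can be computed, for almost every $\tau$, by differentiating at a point where the extremum is attained (cf. \cite{Hamilton2}, Section 3). The differential inequalities below hold in this sense.

\begin{lemma}
\label{min}
We have $m \to \infty$ as $\tau \to -\infty$, and
\[m' \geq -2-o(1) + \sqrt{N(1-\alpha m)}.\]
\end{lemma}

\textbf{Proof.}
Let $V = W+N\psi$. We first show that $Q=o(1)$ at the minimum points of $V$. If not, Proposition \ref{limits} provides minimum points $(x_k,t_k)$, with $t_k \to -\infty$, around which the rescaled flows converge to the Bryant soliton. We normalize the limit as in Appendix \ref{bryant}. The rescaled maximal radii $\rho_k$ tend to infinity, so in the rescaled metrics
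\[\rho_k^{-2} \, V = (F^{-2}-\rho_k^{-2}) \, (F_z^{-2}+N) \to r^{-2} \, (\Phi(r)^{-1}+N),\]
where the limit is $\infty$ at $r=0$. By Lemma \ref{bryant.lemma}, the limit function is greater than $1$ everywhere and tends to $1$ as $r \to \infty$. Thus $x_k$ is not a minimum point for large $k$, a contradiction.

We now apply Proposition \ref{identity} with $\lambda=N$ at a minimum point. Since $\mu \geq 1$, (\ref{critical}) gives $(1+\psi)/W \leq Q = o(1)$. Therefore $m \geq W \to \infty$ and $\mu = 1+o(1)$. If the point lies on the equator, then $\alpha m=1$, and the assertion follows from (\ref{on.equator}). Otherwise, the last two terms in the bracket in (\ref{off.equator}) are nonnegative, and we obtain
\[m' \geq -2\mu + (N+1-3\mu^2-2\mu) \, \psi + \frac{1-\alpha m}{\psi} \geq -2\mu + \frac{N}{4} \, \psi + \frac{1-\alpha m}{\psi}.\]
The inequality of arithmetic and geometric means finishes the proof. \\

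\begin{lemma}
\label{max}
We have $\alpha^4 M \leq C/\varepsilon$, and
\[M' \leq -2(1-\varepsilon) - \sqrt{\varepsilon M(\alpha M-1)}.\]
\end{lemma}

\textbf{Proof.}
Since $M \geq 1/\alpha \to \infty$, we may assume that $\varepsilon M \geq 3$. Fix a time, and let the constant $\lambda$ be the value of $-\varepsilon M$ at that time. Then $V = W+\lambda\psi \leq M$, with equality at each maximum point of $W/(1+\varepsilon\psi)$. At such a point,
\[W = M(1+\varepsilon\psi), \qquad \mu = \frac{1-\varepsilon}{1+\varepsilon\psi} \geq 1-\varepsilon-\varepsilon\psi, \qquad M' = \frac{V_\tau}{1+\varepsilon\psi}.\]
By (\ref{critical}), $QW = \frac{1+\psi}{1+\varepsilon\psi} \leq \frac{1}{\varepsilon}$. So both $Q$ and $F_z^2 = \psi/W$ are at most $(\varepsilon M)^{-1}$ at this point. Lemma \ref{crude} now yields $\alpha^2 \leq C (\varepsilon M)^{-1/2}$, which is the first statement.

If the point lies on the equator, then $\alpha M=1$, and the second statement follows from (\ref{on.equator}). Otherwise, the bracket in (\ref{off.equator}) is at most
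\[-2(1-\varepsilon) - (\varepsilon M-1-2\varepsilon) \, \psi - \frac{\alpha M-1}{\psi} \leq -2(1-\varepsilon) - \sqrt{\varepsilon M(\alpha M-1)},\]
because $\varepsilon M-1-2\varepsilon \geq \frac{1}{4} \varepsilon M$. This bound is negative and $\frac{1+\psi}{1+\varepsilon\psi} \geq 1$, so it is also an upper bound for $M'$. \\

Dropping the square roots and integrating, we obtain
\begin{equation}
\label{one.sided}
m \leq (2+o(1)) \, (-\tau), \qquad M \geq (2-2\varepsilon-o(1)) \, (-\tau).
\end{equation}
To bound $W$, we need the opposite inequalities. These come from the square roots.

\begin{proposition}
\label{pinching}
We have $m \geq (1-\varepsilon) M$.
\end{proposition}

\textbf{Proof.}
For $-\tau$ large, we have $N/\varepsilon \leq m \leq 3(-\tau)$. Lemmas \ref{min} and \ref{max} then give
\begin{align*}
m \, \Big ( \log \frac{M}{m} \Big )'
&\leq 3 - \sqrt{N(1-\alpha m)} - \sqrt{\varepsilon m \Big ( \alpha m-\frac{m}{M} \Big )} \\
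&\leq 3 - \sqrt{N \Big ( 1-\frac{m}{M} \Big )}.
\end{align*}
Since $N\varepsilon \geq 400$, the right hand side is less than $-15$ whenever $m < (1-\varepsilon)M$. So if $m < (1-\varepsilon)M$ at one time $\tau_0$ in this range, then the same holds for all $\tau \leq \tau_0$, and
\[\Big ( \log \frac{M}{m} \Big )' \leq -\frac{5}{(-\tau)} \qquad \text{for } \tau \leq \tau_0.\]
Integration gives $M \geq c \, (-\tau)^5$ for some $c>0$. By Lemma \ref{max}, $\alpha = O((-\tau)^{-5/4})$, and hence $\alpha m \to 0$. Lemma \ref{min} then shows that $m'>0$ for $-\tau$ large. This is impossible, since $m \to \infty$ as $\tau \to -\infty$. \\

\begin{corollary}
\label{two.sided}
We have
\[2(1-2\varepsilon) \, (-\tau) - N\psi \leq W \leq \frac{2 \, (-\tau)}{1-2\varepsilon} \, (1+\varepsilon\psi).\]
\end{corollary}

\textbf{Proof.}
By definition, $m-N\psi \leq W \leq M(1+\varepsilon\psi)$. Combine this with (\ref{one.sided}) and Proposition \ref{pinching}. \\

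This is sufficient wherever $\psi$ is bounded. To reach the tips, we improve the coefficient of $\psi$ in the upper bound.

\begin{lemma}
\label{improved}
We have $W \leq \frac{2 \, (-\tau)}{1-4\varepsilon} + 2\psi$.
\end{lemma}

\textbf{Proof.}
The function $V = W-2\psi$ tends to $-\infty$ at the tips. At a maximum point, $V \geq 1/\alpha \geq 2$, and so $\mu = (V-2)/W \geq 0$. Proposition \ref{identity} with $\lambda=-2$ gives $V_\tau \leq -\psi^2$ there. Let $y(\tau) := (-\tau)^{-1} \max V$. Using Corollary \ref{two.sided}, we obtain
\[(-\tau) \, y' \leq y-\psi^2, \qquad (1-2\varepsilon) \, y \leq 2+2\varepsilon\psi,\]
with $\psi$ evaluated at the maximum point. Whenever $y > \frac{2}{1-4\varepsilon}$, the second inequality implies $\psi>y$, and the first then implies $(-\tau) \, y' \leq -\frac{1}{2} y^2$. So if $y(\tau_0) > \frac{2}{1-4\varepsilon}$ with $-\tau_0$ large, this persists for all $\tau \leq \tau_0$, and $(1/y)' \geq \frac{1}{2(-\tau)}$ on $(-\infty,\tau_0]$. The right hand side is not integrable, which contradicts $1/y>0$. \\

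Since $-\tau = (1+o(1)) \log(-t)$ and $\varepsilon$ is arbitrary, Theorem \ref{gradient.estimate} follows from Corollary \ref{two.sided} and Lemma \ref{improved}.

\section{Asymptotics in the cylindrical and intermediate regions}
\label{profile}

We first describe the profile in terms of the distance $\zeta$ from the equator, and then replace the equator by a fixed point.

\begin{proposition}
\label{parabola}
We have
\begin{equation}
\label{alpha.rho}
\alpha = \frac{1+o(1)}{2\log(-t)}, \qquad \rho^2 = -2t + (1+o(1)) \, \frac{-t}{\log(-t)}.
\end{equation}
For each $\theta \in (0,1)$, we have
\begin{equation}
\label{F.zeta}
\rho^2-F^2 = (1+o(1)) \, \frac{\zeta^2}{2\log(-t)}, \qquad FF_z = -(1+o(1)) \, \frac{\zeta}{2\log(-t)}
\end{equation}
uniformly on the set $\{F \geq \theta\rho\}$. This set is an interval in $\zeta$, with endpoints $\pm (2+o(1)) \sqrt{1-\theta^2} \sqrt{(-t)\log(-t)}$.
\end{proposition}

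\textbf{Proof.}
Theorem \ref{gradient.estimate} gives $W = (2+o(1)) \log(-t)$ uniformly on $\{F \geq \theta\rho\}$, which is an interval by concavity. On the equator, this is the formula for $\alpha$. The formula for $\rho^2$ follows by integrating (\ref{rho}). On either side of the equator,
\[\big | \partial_z \sqrt{\rho^2-F^2} \big | = W^{-\frac{1}{2}}.\]
Integration gives the first formula in (\ref{F.zeta}), and the second follows from $F^2F_z^2 = (\rho^2-F^2)/W$. To find the endpoints, put $F=\theta\rho$. \\

\begin{proposition}
\label{reference.point}
There is a point $q \in S^3$ such that $\zeta(q,t) = o(\sqrt{-t})$.
\end{proposition}

\textbf{Proof.}
Choose $t_0$ so that $W \geq \log(-t) \geq 8$ whenever $t \leq t_0$ and $\psi \leq 1$. Let $q$ be any point on the equator at time $t_0$, and put $f(t) := \rho(t)^2-F(q,t)^2$. Then $f(t_0)=0$. By (\ref{flow}) and (\ref{rho}),
\begin{equation}
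\label{f}
-\tfrac{1}{2} f'(t) = \alpha(t) - Q(q,t) + F_z(q,t)^2.
\end{equation}

\textit{Step 1:} As long as $f \leq \frac{1}{2}\rho^2$, we have $\psi \leq 1$ at $q$. Then $\alpha$ and $F_z(q,t)^2$ are at most $1/\log(-t)$, so that $-f' \leq 4/\log(-t) \leq \frac{1}{2}$. Since $-\frac{1}{2} (\rho^2)' \geq 1$, the inequality $f \leq \frac{1}{2}\rho^2$ persists for all $t \leq t_0$. Thus $f \leq C(-t)/\log(-t)$, and (\ref{F.zeta}) gives $|\zeta(q,t)| \leq C\sqrt{-t}$.

\textit{Step 2:} Let $z = \zeta-\zeta(q,t)$ be the signed distance from $q$. By Step 1 and Proposition \ref{parabola},
\begin{equation}
\label{slope}
F_z = -\frac{z+\zeta(q,t)}{2\rho\log(-t)} + o \Big ( \frac{1}{\log(-t)} \Big ) = O \Big ( \frac{1}{\log(-t)} \Big )
\end{equation}
for $|z| \leq L\sqrt{-t}$, where $L$ is any fixed number. By Corollary \ref{which.limit}, the flow dilated around $(q,t)$ by the factor $(-t)^{-1/2}$ converges smoothly to a shrinking cylinder. We may therefore view the second equation in (\ref{flow}) as a linear, uniformly parabolic equation for $F_z$ whose coefficients, after dilation, are bounded with all their derivatives on parabolic neighborhoods of fixed size. Interior estimates and (\ref{slope}) imply
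\[|F_{zzz}| \leq \frac{C}{(-t)\log(-t)} \qquad \text{for } |z| \leq \sqrt{-t}.\]
Fix $\eta \in (0,1)$, and compare (\ref{slope}) at $z=0$ and $z=\eta\sqrt{-t}$. Taylor's formula gives
\[\Big | F_{zz}(q,t) + \frac{1}{2\rho\log(-t)} \Big | \leq \frac{C\eta+o(1)}{\sqrt{-t} \, \log(-t)},\]
with $C$ independent of $\eta$. As $\eta$ is arbitrary, $Q(q,t) = \frac{1+o(1)}{2\log(-t)}$. By (\ref{alpha.rho}) and (\ref{slope}), the right hand side of (\ref{f}) is therefore $o(1/\log(-t))$. Hence $f = o((-t)/\log(-t))$, and the assertion follows from (\ref{F.zeta}). \\

\begin{corollary}
Parts \textup{(i)} and \textup{(ii)} of Theorem \ref{main} hold with this choice of $q$.
\end{corollary}

\textbf{Proof.}
We have $\zeta = z+o(\sqrt{-t})$. By Proposition \ref{parabola}, the regions in (i) and (ii) are contained in $\{F \geq \frac{1}{2}\theta\rho\}$ for $-t$ large. On this set, (\ref{alpha.rho}) and (\ref{F.zeta}) give
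\[F^2 = -2t - \frac{z^2+2t}{2\log(-t)} + o \Big ( \frac{z^2-t}{\log(-t)} \Big ).\]
This contains both statements. \\

\section{Asymptotics at the tips}
\label{tip}

It remains to prove part (iii) of Theorem \ref{main}. The convergence to the Bryant soliton was shown in Corollary \ref{which.limit}. We fix one of the two tips, and denote by $d(t)$ its distance from $q$ and by $R_{\mathrm{tip}}(t)$ its scalar curvature.

\begin{proposition}
We have $d(t) = (2+o(1)) \sqrt{(-t)\log(-t)}$.
\end{proposition}

\textbf{Proof.}
Fix $\theta \in (0,1)$, and consider the sphere of radius $\theta\rho$ between the equator and the tip. By Propositions \ref{parabola} and \ref{reference.point}, its distance from $q$ is $(2+o(1)) \sqrt{1-\theta^2} \sqrt{(-t)\log(-t)}$. Since $F$ is concave, its distance from the tip is at most
\[\frac{F}{|F_z|} = \theta\rho \, \sqrt{\frac{W}{\psi}} = (2+o(1)) \, \frac{\theta^2}{\sqrt{1-\theta^2}} \, \sqrt{(-t)\log(-t)}.\]
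Now let $\theta \to 0$. \\

\begin{proposition}
We have $R_{\mathrm{tip}}(t) = (1+o(1)) \, \frac{\log(-t)}{-t}$.
\end{proposition}

\textbf{Proof.}
Put $\omega(t) := \frac{\log(-t)}{(-t) R_{\mathrm{tip}}(t)}$. Fix $\delta \in (0,1)$, and let $N$ be given by Theorem \ref{gradient.estimate}. After division by $\psi$, that theorem states that
\[\Big ( 1-\frac{\delta}{2} \Big ) \, \frac{2\log(-t)}{\psi} - N \leq \frac{1}{F_z^2} \leq \Big ( 1+\frac{\delta}{2} \Big ) \, \frac{2\log(-t)}{\psi} + N.\]
For fixed $r>0$, we evaluate this on the sphere of radius $r R_{\mathrm{tip}}^{-1/2}$ near the tip. By the convergence to the Bryant soliton, $\rho^2 R_{\mathrm{tip}} \to \infty$, and $F_z^2 \to \Phi(r)$ on this sphere. The former implies $2\log(-t)/\psi = (1+o(1)) \, \omega r^2$. Therefore,
\[\frac{\Phi(r)^{-1}-N}{(1+\frac{\delta}{2}) \, r^2} \leq \liminf_{t \to -\infty} \omega(t) \leq \limsup_{t \to -\infty} \omega(t) \leq \frac{\Phi(r)^{-1}+N}{(1-\frac{\delta}{2}) \, r^2}.\]
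We let $r \to \infty$, using Lemma \ref{bryant.lemma}, and then let $\delta \to 0$. This gives $\omega \to 1$, and the proof of Theorem \ref{main} is complete.

\appendix

\section{The profile of the Bryant soliton}
\label{bryant}

The Bryant soliton \cite{Bryant} is a complete, rotationally symmetric steady gradient soliton on $\mathbb{R}^3$ with positive curvature. Its metric has the form $\Phi(r)^{-1} \, dr^2 + r^2 g_{S^2}$, where $\Phi$ is smooth and positive on $[0,\infty)$ and $\Phi(0)=1$. Bryant's analysis of the soliton ODE gives
\[\Phi(r) = c \, r^{-2} + O(r^{-4}) \qquad \text{as } r \to \infty\]
for some $c>0$ (see also \cite{Brendle}, Theorem 2.1). We normalize the soliton so that $R=1$ at the tip. The value of $c$ is then well known, and we recall how to find it.

\begin{lemma}
\label{bryant.lemma}
There is a constant $N_0$ such that $|\Phi(r)^{-1}-r^2| \leq N_0$ for all $r \geq 0$.
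\end{lemma}

\textbf{Proof.}
It suffices to show that $c=1$. The soliton potential $h$ satisfies $\mathrm{Ric} = D^2 h$ and $R+|\nabla h|^2=1$. The spherical component of the first identity reads
\[|\nabla h| \, r \sqrt{\Phi} = 1-\Phi-\tfrac{1}{2} \, r\Phi'.\]
Since $\Phi$ is bounded, there is a sequence $r_k \to \infty$ along which $r\Phi' \to 0$. Along this sequence, $R = 2r^{-2}(1-\Phi-r\Phi') \to 0$, and so $|\nabla h| \to 1$. Passing to the limit gives $\sqrt{c}=1$.

\begin{thebibliography}{99}

\bibitem{ABDS} S.~Angenent, S.~Brendle, P.~Daskalopoulos, and N.~\v Se\v sum, \textit{Unique asymptotics of compact ancient solutions to three-dimensional Ricci flow,} Comm. Pure Appl. Math. 75 (2022), 1032--1073; arXiv:1911.00091.

\bibitem{ADS1} S.~Angenent, P.~Daskalopoulos, and N.~\v Se\v sum, \textit{Unique asymptotics of ancient convex mean curvature flow solutions,} J. Differential Geom. 111 (2019), 381--455.

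\bibitem{ADS2} S.~Angenent, P.~Daskalopoulos, and N.~\v Se\v sum, \textit{Uniqueness of two-convex closed ancient solutions to the mean curvature flow,} Ann. of Math. 192 (2020), 353--436.

\bibitem{ADS3} S.~Angenent, P.~Daskalopoulos, and N.~\v Se\v sum, \textit{Unique asymptotics of ancient compact non-collapsed solutions to the 3-dimensional Ricci flow,} arXiv:1906.11967.

\bibitem{AK} S.~Angenent and D.~Knopf, \textit{An example of neckpinching for Ricci flow on $S^{n+1}$,} Math. Res. Lett. 11 (2004), 493--518.

\bibitem{BL} R.~Bamler and Y.~Lai, \textit{Cylindrical Ricci flows and the PDE--ODI principle,} arXiv:2611.29246.

\bibitem{Brendle} S.~Brendle, \textit{Ancient solutions to the Ricci flow in dimension $3$,} Acta Math. 225 (2020), 1--102.

\bibitem{BDNS} S.~Brendle, P.~Daskalopoulos, K.~Naff, and N.~\v Se\v sum, \textit{Uniqueness of compact ancient solutions to the higher-dimensional Ricci flow,} J. Reine Angew. Math. 795 (2023), 85--138.

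\bibitem{BDS} S.~Brendle, P.~Daskalopoulos, and N.~\v Se\v sum, \textit{Uniqueness of compact ancient solutions to three-dimensional Ricci flow,} Invent. Math. 226 (2021), 579--651.

\bibitem{BHS} S.~Brendle, G.~Huisken, and C.~Sinestrari, \textit{Ancient solutions to the Ricci flow with pinched curvature,} Duke Math. J. 158 (2011), 537--551.

\bibitem{Bryant} R.~Bryant, \textit{Ricci flow solitons in dimension three with $SO(3)$-symmetries,} preprint (2005).

\bibitem{CHH} K.~Choi, R.~Haslhofer, and O.~Hershkovits, \textit{Enhanced profile estimates for ovals and translators,} arXiv:2305.19137.

\bibitem{DDSZ} P.~Daskalopoulos, W.~Du, N.~\v Se\v sum, and Z.~Zhao, \textit{Unique asymptotics of $SO(k) \times SO(n-k+1)$ symmetric ancient ovals of Ricci flow,} arXiv:2607.03383.

\bibitem{DHS} P.~Daskalopoulos, R.~Hamilton, and N.~\v Se\v sum, \textit{Classification of ancient compact solutions to the Ricci flow on surfaces,} J. Differential Geom. 91 (2012), 171--214.

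\bibitem{Hamilton1} R.~Hamilton, \textit{Three-manifolds with positive Ricci curvature,} J. Differential Geom. 17 (1982), 255--306.

\bibitem{Hamilton2} R.~Hamilton, \textit{Four-manifolds with positive curvature operator,} J. Differential Geom. 24 (1986), 153--179.

\bibitem{KL} B.~Kleiner and J.~Lott, \textit{Singular Ricci flows I,} Acta Math. 219 (2017), 65--134.

\bibitem{MZ} F.~Merle and H.~Zaag, \textit{Optimal estimates for blowup rate and behavior for nonlinear heat equations,} Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem{Modica} L.~Modica, \textit{A gradient bound and a Liouville theorem for nonlinear Poisson equations,} Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{MT} J.~Morgan and G.~Tian, \textit{Ricci flow and the Poincar\'e conjecture,} Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Perelman1} G.~Perelman, \textit{The entropy formula for the Ricci flow and its geometric applications,} arXiv:math/0211159.

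\bibitem{Perelman2} G.~Perelman, \textit{Ricci flow with surgery on three-manifolds,} arXiv:math/0303109.

\end{thebibliography}

\end{document}
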